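\documentclass{article}
\usepackage{amsmath,amssymb}

\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\PP{\mathbf{P}}
\def\eps{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\begin{center}
{\large\bf Curves of genus $3$ whose Jacobian is isogenous\\ to the cube of a given elliptic curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5ex}

\section{Introduction}

Let $E$ be an elliptic curve over $\F_q$, $q=p^n$, and let $a$ be the trace of its Frobenius. We ask whether $E^3$ is isogenous over $\F_q$ to a Jacobian. The corresponding curve would have $q+1-3a$ points. For $a=-\lfloor 2\sqrt q\rfloor$ it would be {\it optimal}, that is, it would reach the Serre--Weil bound.

The following results bear on this question.

\begin{itemize}
\item Suppose that $E$ is ordinary. If $a^2-4q$ is $-3$, $-4$, $-8$ or $-11$, the answer is no. Otherwise it is yes for $E$ or for its quadratic twist, but the proof does not say for which (Serre's appendix to [Lauter]; see also [Ritzenthaler], \S\S 3--4). This ambiguity is Serre's obstruction.

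\item The obstruction can be computed for a given polarized threefold, from equations of the elliptic factors ([HLP], [Auer-Top]) or from the modular form $\chi_{18}$ ([LRZ]). These formulas do not give it in terms of $q$ and $a$.

\item In characteristic $2$, Nart and Ritzenthaler ([Na-Rit]) overcome the obstruction under a congruence condition on $a$.

\item Let $n$ be odd. For $p=3$, Mestre ([Mestre]) proves that the answer is yes as soon as $j(E)\notin\F_3$. For $p=7$ he obtains it under congruence conditions which hold for two thirds of the traces prime to $7$. In both cases he deduces the existence of optimal or nearly optimal curves.
\end{itemize}

Mestre works with quartics that are symmetric in the three coordinates. For $p\geq5$ they can be written
$$C_{a_1,a_2}:\quad a_1T_1^4+a_2T_1^2T_2+2T_1T_3+T_2^2=0,$$
where the $T_i$ are the elementary symmetric functions. His control of the twist depends on identities peculiar to the characteristics $3$ and $7$. We show that the same quartics answer the question in every characteristic $p\geq5$, with no congruence condition, outside a small set of traces.

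\head{Theorem.} {\it Let $\eps>0$.
\begin{itemize}
\item Let $p$ be a prime, sufficiently large in terms of $\eps$. For every elliptic curve $E$ over $\F_p$ whose trace satisfies
$$|a|\leq 2\sqrt p-p^{1/6+\eps},$$
there is a smooth quartic $C_{a_1,a_2}$ over $\F_p$ whose Jacobian is $\F_p$-isogenous to $E^3$.

\item Let $q$ be any power of a prime $p\geq5$. The same conclusion holds over $\F_q$ for all ordinary elliptic curves, apart from $O(q^{1/2+\eps})$ isomorphism classes, which form $O(q^{1/6+\eps})$ isogeny classes. The implied constants depend only on $\eps$.
\end{itemize}}

There are about $2q$ elliptic curves over $\F_q$, and about $4(1-1/p)\sqrt q$ ordinary isogeny classes. Applying the theorem to $E$ and to its twist gives:

\head{Corollary.} {\it Let $p\geq5$. For all but $O(q^{1/6+\eps})$ of the integers $a$ prime to $p$ with $|a|<2\sqrt q$, both polynomials $(X^2\pm aX+q)^3$ are Weil polynomials of smooth plane quartics over $\F_q$. These have $q+1+3a$ and $q+1-3a$ points. If $q$ is a large prime, every exception lies within $q^{1/6+\eps}$ of $\pm2\sqrt q$.}

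\medskip
Some restriction near $\pm2\sqrt q$ is necessary, because of the four discriminants above. Ours is probably far from best possible. In particular the theorem does not reach the extreme traces, and it yields no new optimal curve; see Remarks $3.7$.

Section $2$ shows that the obstruction for Mestre's quartics is the quadratic character of an explicit polynomial $f(t,u)$, where $t$ and $u$ are parameters in a Hesse pencil. We must then show that this character takes the value $1$ when $t$ and $u$ run through an isogeny class. Such a class has at most $q^{1/2+o(1)}$ elements, so Weil's estimates do not suffice.

Section $3$ treats prime fields by Stepanov's method. It builds on the recent work of Cochrane ([Cochrane]), who proved that the quadratic character of $t+u$ cannot be constant on a product of two sets of size $10p^{2/5}$; Hanson and Petridis ([Ha-Pe]) had the exponent $1/2$. We extend his argument to $f$ and lower the exponent to $1/3+\eps$. Section $4$ treats arbitrary $q$, by counting all the exceptional curves together on modular curves.

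\section{Characteristic at least $5$}

\noindent{\sc Notation.}
\begin{itemize}
\item We write $\chi$ for the quadratic character of $\F_q$, with $\chi(0)=0$.
\item We write $E_{A,B}$ for the curve $y^2=x^3+Ax+B$.
\item An elliptic curve $E$ over $\F_q$ is {\it exceptional} if no smooth $C_{a_1,a_2}$ over $\F_q$ has Jacobian $\F_q$-isogenous to $E^3$. This depends only on the trace of $E$.
\end{itemize}

Suppose that $|a|<2\sqrt q$, and that $p\nmid a$ or $q=p$. The number $n(a)$ of isomorphism classes of curves of trace $a$ is then the Kronecker class number of $a^2-4q$ ([Schoof], Theorem 4.6). Siegel's theorem and the class number formula for orders give, for every $\eta>0$,
\begin{equation}\label{siegel}
(4q-a^2)^{1/2-\eta}\ll_\eta n(a)\ll_\eta q^{1/2+\eta}.
\end{equation}

\subsection{The Hesse pencil}

Let $E=E_{A,B}$ be an elliptic curve. Put
\begin{align*}
\Delta(t)&=1+18At^2+108Bt^3-27A^2t^4,\\
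\mathcal A(t)&=A+18Bt-18A^2t^2-54ABt^3-27(A^3+9B^2)t^4,\\
\mathcal B(t)&=\tfrac1{18}\bigl(\Delta(t)\mathcal A'(t)-\Delta'(t)\mathcal A(t)\bigr),
\end{align*}
and $E_t=E_{\mathcal A(t),\mathcal B(t)}$. Put also
$$R(u)=1+9Au^2+27Bu^3,\qquad S(u)=9Au+81Bu^2-27A^2u^3,$$
so that $S=\Delta'/4$ and $R+uS=\Delta$. As a binary quartic, $\Delta$ has four distinct roots. Hence $R$ and $S$ are coprime, and $h=-R/S$ is a map $\PP^1\to\PP^1$ of degree $3$ whose fixed points are these roots.

We use the following classical facts ([Fisher], \S\S 8 and 13, with $A=-27c_4$, $B=-54c_6$ and $(\lambda,\mu)=(1,9t)$; see also [Ru-Si]).

\begin{itemize}
\item Let $G$ be the Weierstrass cubic form of $E$, and $H$ its Hessian, suitably normalized. The cubic $G+tH$ is smooth if and only if $\Delta(t)\neq0$. Its invariants are $\mathcal A(t)$ and $\mathcal B(t)$, and its Jacobian is $E_t$. With the same normalization, the Hessian of $G+uH$ is $-S(u)G+R(u)H$.

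\item The complement $Y$ of the four roots of $\Delta$ in $\PP^1$ is the fine moduli space of elliptic curves $E'$ with an isomorphism $E[3]\to E'[3]$ preserving the Weil pairing. The curve attached to $t$ is $E_t$.
\end{itemize}

Fix a primitive cube root of unity. In a basis of $E'[3]$ having this Weil pairing, the Frobenius is one of the $24$ matrices of determinant $q$ in $\mathrm{GL}_2(\F_3)$. So $24$ pencils suffice to contain every elliptic curve over $\F_q$, up to $\F_q$-isomorphism.

\subsection{Formulas}

Let $C(A,B)$ be the quartic $C_{a_1,a_2}$ with
$$a_1=\frac{(A+1)^2+4-4B}{16},\qquad a_2=-\frac{A+3}{2}.$$
Substitute these values in [Mestre], \S 2.2 and Proposition 2.1, parts 1) and 2). The discriminant of $C(A,B)$ becomes $-16\Delta(1)(4A^3+27B^2)^3$, and when it is nonzero
\begin{equation}\label{mestre}
\mathrm{Jac}\,C(A,B)\sim E_{A,B}^2\times E_{\mathcal A(1),\mathcal B(1)}.
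\end{equation}
Define
$$f(t,u)=(t-u)\bigl(R(u)+tS(u)\bigr).$$

\head{Proposition $2.1$.} {\it Let $t,u\in\F_q$ satisfy $\Delta(t)\Delta(u)f(t,u)\neq0$, and put $\theta=(t-u)/(R(u)+tS(u))$. The quartic $C(\theta^2\mathcal A(u),\theta^3\mathcal B(u))$ is smooth, and its Jacobian is isogenous to the quadratic twist of $E_u^2\times E_t$ by $f(t,u)$.}

\medskip
Replacing $(A,B)$ by $(\theta^2A,\theta^3B)$ turns $\Delta(1)$, $\mathcal A(1)$, $\mathcal B(1)$ into $\Delta(\theta)$, $\theta^2\mathcal A(\theta)$, $\theta^3\mathcal B(\theta)$. For $u=0$ we have $\theta=t=f(t,0)$, so (\ref{mestre}) gives the result. In general,
$$(G+uH)+\theta\bigl(-S(u)G+R(u)H\bigr)=\frac{\Delta(u)}{R(u)+tS(u)}\,(G+tH).$$
Thus $E_t$ is the member of parameter $\theta$ in the pencil of $E_u$. We apply the first case to $E_u$, and note that $f(t,u)/\theta$ is a square. \hfill$\square$

\medskip
In particular, if $E_t$ and $E_u$ are isogenous and exceptional, then $\chi(f(t,u))\neq1$.

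\section{The case of a prime field}

\noindent{\sc Proposition $3.1$.} {\it Let $\eps>0$, and let $p$ be a prime, sufficiently large in terms of $\eps$. Let $R,S\in\F_p[u]$ be coprime, with $\max(\deg R,\deg S)=3$, and let $f(t,u)=(t-u)(R(u)+tS(u))$. If $\Sigma\subset\F_p$ has at least $p^{1/3+\eps}$ elements, then $\chi(f(t,u))$ takes both values $1$ and $-1$ on $\Sigma\times\Sigma$.}

\medskip
This implies the first part of the theorem. Indeed, the hypothesis on $a$ gives $4p-a^2\geq p^{2/3+\eps}$. By (\ref{siegel}), for large $p$ one of the $24$ pencils has at least $p^{1/3+\eps/3}$ parameters $t\in\F_p$ for which $E_t$ has trace $a$. Two of them satisfy $\chi(f(t,u))=1$, and Proposition $2.1$ gives the quartic.

We now prove Proposition $3.1$. Several ideas come from [Cochrane], where they are used for a product of two linear factors: the polynomial multipliers of Lemma $3.2$, the interpolation in the index of Lemma $3.5$, and steps a) and d) of Proposition $3.6$. What we add is an induction on the number of factors, based on Lemma $3.4$, and a local form of the interpolation which applies to $f$.

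\subsection{Spaces of derivatives}

Let $F=\overline{\F}_p$, $K=F(T)$, $\partial=\partial/\partial T$ and $\nu=(p+1)/2$. For $k\geq1$ and indeterminates $\mathbf u=(u_1,\ldots,u_k)$, put
$$P=\prod_{i=1}^kf(T,u_i),\qquad g=P^\nu,\qquad W_j=\frac{\partial^jg}{g}.$$
The polynomial $P$ has degree $2k$ in $T$ and degree $4$ in each $u_i$. In $K[\mathbf u]$ it is the product of the distinct irreducible factors $T-u_i$ and $R(u_i)+TS(u_i)$. For $j\leq\nu$, the function $W_j$ has a pole of order exactly $j$ along each of them. For $j\leq J$, the product $P^JW_j$ is a polynomial of degree at most $2kJ$ in $T$ and at most $4J$ in each $u_i$.

Let $Q_k(e)\subset K[\mathbf u]$ be the space of polynomials of degree $<e$ in each $u_i$, and set
$$M_k(J,e)=\sum_{j=0}^JQ_k(e)\,W_j.$$
The operator $\nabla\Phi=\partial(g\Phi)/g$ satisfies $\nabla(cW_j)=(\partial c)W_j+cW_{j+1}$.

\head{Lemma $3.2$.} {\it If $j\geq1$ and $P$ divides $c\in Q_k(e)$, then $cW_j\in M_k(j-1,e)$. Consequently
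$$\dim_KM_k(J,e)\leq e^k+4kJe^{k-1}.$$}

Differentiate the identity $P\,\partial g=\nu(\partial P)g$ exactly $j-1$ times. This expresses $PW_j$ as a combination, with constant coefficients, of the $(\partial^sP)W_{j-s}$ for $1\leq s\leq j$. Since $(c/P)\partial^sP\in Q_k(e)$, the first assertion follows. The second follows because the multiples of $P$ have codimension at most $4ke^{k-1}$ in $Q_k(e)$. \hfill$\square$

\medskip
A {\it grid of side $\beta$} is a set $\Omega=\Sigma_1\times\cdots\times\Sigma_k\subset\F_p^k$, where each $\Sigma_i$ has $\beta$ elements, such that:
\begin{itemize}
\item for $b\in\Sigma_i$, the polynomial $f(b,u)$ has four distinct roots in $F$;
\item for $b\in\Sigma_i$ and $b'\in\Sigma_j$ with $i\neq j$, we have $f(b,b')\neq0$.
\end{itemize}
An element of $K[\mathbf u,1/P]$ has a value in $K$ at each point of $\Omega$. If it vanishes on $\Omega$, so does its image under $\nabla$. We say that $\Omega$ {\it detects} a module if no nonzero element of that module vanishes on $\Omega$.

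\subsection{Multiplicities}

\noindent{\sc Lemma $3.3$.} {\it Let $\Lambda\subset F[T,\mathbf u]$ be a finitely generated $F[T]$-module of rank $d$, detected by $\Omega$, and let $P_1,\ldots,P_d\in\Lambda$ be linearly independent over $K$. Let $\mathcal T\subset F$ be finite. Suppose that for each $t\in\mathcal T$ there are $\gamma$ elements of $\Lambda$ such that
\begin{itemize}
\item their specializations at $T=t$ are linearly independent over $F$;
\item their values on $\Omega$ are divisible by $(T-t)^m$.
\end{itemize}
Then $\gamma m\,|\mathcal T|\leq\sum_i\deg_TP_i$.}

\medskip
The module $\Lambda$ is free. Choose $d$ points of $\Omega$ at which the values of a basis have determinant $\delta\neq0$. Then $\delta$ divides the corresponding nonzero determinant for the $P_i$, so $\deg\delta\leq\sum\deg_TP_i$. The $\gamma$ elements attached to $t$ are independent modulo $(T-t)\Lambda$, so they belong to a basis of the localization of $\Lambda$ at $t$. Hence $(T-t)^{\gamma m}$ divides $\delta$. \hfill$\square$

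\medskip
This allows us to pass from a generic $T$ to most particular values.

\head{Lemma $3.4$.} {\it Let $1\leq N<p$, and suppose that $\Omega$ detects $M_k(2N,2e)$. Consider the $t\in F$ such that $P(t,\mathbf u)$ has no zero on $\Omega$. All but $O_k(1+N/e)$ of them have the following property: a polynomial
$$\phi(\mathbf u)=\sum_{i=0}^N\lambda_i(\mathbf u)\,(\partial^ig)(t,\mathbf u),\qquad\lambda_i\in Q_k(e)\cap F[\mathbf u],$$
which vanishes on $\Omega$ is zero.}

\medskip
Suppose that the property fails at $t$ for some $\phi\neq0$. Put
$$\Phi=P^{2N}\sum_{i=0}^N\sum_{s=0}^{N-1}\lambda_i\,\frac{(t-T)^s}{s!}\,W_{i+s}.$$
Taylor's formula gives $g\Phi\equiv P^{2N}\phi\bmod(T-t)^N$. So $\Phi(t,\mathbf u)\neq0$, and the values of $\Phi$ on $\Omega$ are divisible by $(T-t)^N$.

Let $\Lambda$ be generated by the products of the $P^{2N}W_j$, $j\leq2N$, with the monomials of $Q_k(2e)$. The products of $\Phi$ with the $e^k$ monomials of $Q_k(e)$ lie in $\Lambda$ and satisfy the conditions of Lemma $3.3$. Any finite set $\mathcal T$ of such $t$ therefore satisfies
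$$e^kN\,|\mathcal T|\leq4kN\bigl((2e)^k+8kN(2e)^{k-1}\bigr),$$
which proves the lemma. \hfill$\square$

\medskip
The next lemma transfers vanishing from one branch to another at a point where they cross.

\head{Lemma $3.5$.} {\it Let $F'$ be a field of characteristic $p$, let $r,N\geq0$ with $r+N<\nu$, and let $\gamma_0,\ldots,\gamma_r\in F'[[U,V]]$. If
$$\Psi=\sum_{j=0}^r\gamma_j\,(\partial_U+\partial_V)^j(UV)^\nu$$
is divisible by $U^{\nu-r+N+1}$, then $\gamma_r(U,0)$ vanishes to order $>N/2$.}

\medskip
Let $0\leq s\leq N/2$, and let $\Psi_s$ be the homogeneous part of $\Psi$ of degree $2\nu-r+s$. It is a linear combination of the terms
$$U^\lambda V^\mu(\partial_U+\partial_V)^j(UV)^\nu,\qquad\lambda+\mu+r-j=s.$$
Such a term involves only the monomials $U^{\nu-r+i}V^{\nu+s-i}$ with $0\leq i\leq r+s$, and its coefficient of index $i$ is
$$j!\binom{\nu}{r+\lambda-i}\binom{\nu}{i+\mu-s}.$$
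Multiply this coefficient by $(r+s-i)!\,(\nu-r+i)!\,i!\,(\nu+s-i)!/\nu!^2$, which is nonzero modulo $p$ and does not depend on the term. Writing $(x)_m=x(x-1)\cdots(x-m+1)$, we get
$$j!\,(r+s-i)_{s-\lambda}\,(\nu-r+i)_\lambda\,(i)_{s-\mu}\,(\nu+s-i)_\mu,$$
a polynomial of degree $2s$ in $i$.

Up to nonzero factors, the coefficients of $\Psi_s$ are thus the values of a polynomial of degree at most $N$. By hypothesis they vanish for $0\leq i\leq\min(N,r+s)$. So they all vanish, and $\Psi_s=0$. The lemma follows, because the coefficient of $V^{\nu-r}$ in $\Psi$ is $(\nu)_r\,U^\nu\gamma_r(U,0)$. \hfill$\square$

\subsection{A zero estimate}

\noindent{\sc Proposition $3.6$.} {\it For each $k\geq1$ there is a constant $\kappa_k>0$, depending only on $k$, such that every grid of side $\beta$ detects $M_k(J,e)$ whenever
$$1\leq e\leq\kappa_k\beta,\qquad J\leq\kappa_k\min\bigl(\beta(\beta/e)^{k-1},\ \beta e,\ p\bigr).$$}

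For $k=1$, the elements of $P^JM_1(J,e)$ have degree $<e+4J$ in $u_1$, so $\kappa_1=1/5$ will do.

Let $k\geq2$, and assume the result for $k-1$. Below, implied constants may depend on $k$ and $\kappa_{k-1}$, but not on $\kappa_k$, which is chosen last and small. In particular $\beta\geq1/\kappa_k$ is large. We may replace $J$ by $\max(J,e)$. Suppose that a nonzero $\Phi\in M_k(J,e)$ vanishes on the grid $\Omega$.

\medskip
a) {\it Reduction of the degree in $T$.} Write $\Phi=\sum_{j\leq r}c_jW_j$, with $c_j\in Q_k(e)$ and $r$ minimal. Since $\Omega$ detects $Q_k(2e)$, we have $r\geq1$. By Lemma $3.2$, an irreducible factor $\pi$ of some $f(T,u_i)$ does not divide $c_r$.

For $0\leq s<J$, the function $\nabla^s\Phi$ has a pole of order exactly $r+s$ along $\pi$. A nonzero element of $K[\mathbf u]$ not involving $u_i$ is prime to $\pi$. So the products of these $\nabla^s\Phi$ with the monomials of $Q_k(e)$ not involving $u_i$ are linearly independent over $K$. They are $Je^{k-1}$ elements of $M_k(2J,2e)$ vanishing on $\Omega$, whereas $d=\dim M_k(2J,2e)$ is $O(Je^{k-1})$.

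Choose a basis of $M_k(2J,2e)$ made of monomials times $W_j$, compatible with the filtration by the $M_k(j,2e)$. Multiply it by $P^{2J}$ and evaluate on $\Omega$. The resulting matrix has $d$ columns, entries of degree at most $4kJ$, and rank $d'\leq d-Je^{k-1}$.

To find a kernel vector with polynomial entries of degree $<D$, it is enough to use $d'$ independent rows. This gives at most $d'(D+4kJ)$ linear equations over $F$ in $dD$ unknowns, so there is a nonzero solution with $D=O(J)$. We may therefore replace $\Phi$ by
$$\Phi=\sum_{j=0}^rc_jW_j,\qquad1\leq r\leq2J,$$
where the $c_j\in F[T,\mathbf u]$ have degree $O(J)$ in $T$ and degree $<2e$ in each $u_i$, and where $\Phi\notin M_k(r-1,2e)$. Again $P\nmid c_r$. After renumbering, an irreducible factor $\pi$ of $f(T,u_2)$ does not divide $c_r$. The equation $\pi=0$ reads $T=\rho(u_2)$, where $\rho$ is the identity or $-R/S$.

\medskip
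b) {\it Expansion at a point of $\Sigma_1$.} Put
$$N=\bigl\lfloor\kappa'\min\bigl(\beta(\beta/e)^{k-2},\ \beta e,\ p\bigr)\bigr\rfloor,$$
with $\kappa'>0$ small in terms of $k$ and $\kappa_{k-1}$. Then $N\gg\beta$ and $r+N<\nu$. By induction, $\Omega'=\Sigma_2\times\cdots\times\Sigma_k$ detects $M_{k-1}(2N,4e)$.

Apply Lemma $3.4$ to $\Omega'$ and $z=\prod_{i\geq2}f(T,u_i)^\nu$, with $2e$ in place of $e$. By the second condition on grids, it applies to the points $b\in\Sigma_1$. As $N/e\leq\kappa'\beta$, at least $\beta/2$ of them have the property stated there.

Fix such a $b$ and put $U=T-b$. The polynomial
$$\Psi=(g\Phi)|_{u_1=b}=\sum_{j=0}^rc_j|_{u_1=b}\;\partial^j\bigl(f(T,b)^\nu z\bigr)$$
vanishes on $\Omega'$. Expand $z$ in powers of $U$, and note that $U^{\nu-r+i}$ divides $\partial^j(f(T,b)^\nu U^i)$. It follows that $U^{\nu-r}$ divides $\Psi$. It also follows that, for $m\leq N$, the coefficient of $U^{\nu-r+m}$ in $\Psi$ has the form
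$$\sum_{i\leq m}\lambda_i\,(\partial^iz)|_{T=b},$$
where the $\lambda_i\in F[u_2,\ldots,u_k]$ have degree $<2e$ in each variable. This coefficient vanishes on $\Omega'$, so it is zero. Hence $U^{\nu-r+N+1}$ divides $\Psi$.

\medskip
c) {\it Passage to the branch $\pi=0$.} Let $F'=F(u_3,\ldots,u_k)$, and choose $v_b\in F$ with $\rho(v_b)=b$. Since $f(b,u)$ has four distinct roots, $v_b$ exists, and $U$ and $V=T-\rho(u_2)$ are local coordinates at $(T,u_2)=(b,v_b)$. For the same reason $g|_{u_1=b}$ is $(UV)^\nu$ times a unit of $F'[[U,V]]$.

In these coordinates $\partial=\partial_U+\partial_V$. By the Leibniz rule, $\Psi$ has the form considered in Lemma $3.5$, with $\gamma_r$ equal to $c_r|_{u_1=b}$ times a unit.

Let $\Gamma\in F'[u_1,u_2]$ be obtained by substituting $T=\rho(u_2)$ in $c_r$ and, if $\rho=-R/S$, multiplying by $S(u_2)^{\deg_Tc_r}$. It is nonzero because $\pi\nmid c_r$. It has degree $<2e$ in $u_1$ and degree $D'=O(J)$ in $u_2$; in particular $D'<p$. By Lemma $3.5$, $\Gamma(b,u_2)$ vanishes to order $>N/2$ at $v_b$.

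\medskip
d) {\it The Wronskian.} The coefficients of the powers of $u_1$ in $\Gamma$ span a subspace of $F'[u_2]$ of dimension at most $2e$. Take a basis with distinct degrees. These degrees are $<p$, so the Wronskian of the basis is nonzero. Its degree is at most $2eD'$.

For at least $\beta/2-2e$ of our points $b$, the polynomial $\Gamma(b,u_2)$ is a nonzero element of this subspace. The Wronskian then vanishes to order at least $N/2-2e$ at $v_b$ (this is the argument of [Gu-Ko]). The $v_b$ are distinct, so
$$(\beta/2-2e)(N/2-2e)\leq2eD',$$
and therefore $\beta N\ll eJ$. But the hypothesis on $J$ and the definition of $N$ give $eJ\ll\kappa_k\beta N$. For $\kappa_k$ small enough this is a contradiction. \hfill$\square$

\subsection{Proof of Proposition $3.1$}

Fix $k$ with $(k-1)\eps>1$, and put
$$e=\lceil p^{1/3}\rceil,\qquad J=e^2,\qquad\beta=\lceil p^{1/3+\eps/2}\rceil.$$
As $f(T,u)$ is separable of degree $4$ over $K$, the polynomial $f(b,u)$ has four distinct roots for all but $O(1)$ values of $b$. Remove these values from $\Sigma$. For each $t$, at most four $u\neq t$ satisfy $f(t,u)f(u,t)=0$. So we can select a fifth of the remaining elements in such a way that $f(t,u)\neq0$ for distinct selected $t,u$.

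Among them choose disjoint sets $\Sigma_0,\Sigma_1,\ldots,\Sigma_k$ of size $\beta$. Then $\Omega=\Sigma_1\times\cdots\times\Sigma_k$ is a grid. For large $p$ it detects $M_k(J+1,2e)$, by Proposition $3.6$.

We claim that $\Omega$ also detects $M_k(J,e)+Q_k(e)P^{\nu-1}$. Suppose that $\Phi+cP^{\nu-1}$ vanishes on $\Omega$, with $\Phi\in M_k(J,e)$ and $c\in Q_k(e)$. If one of $\Phi$, $c$ is zero, so is the other. Assume that neither is.

Since $gP^{\nu-1}=P^p$, we have $\nabla(cP^{\nu-1})=(\partial c)P^{\nu-1}$. Hence $c\nabla\Phi-(\partial c)\Phi$ vanishes on $\Omega$. It lies in $M_k(J+1,2e)$, so it is zero, which means that $\partial(g\Phi/c)=0$. The valuation of $g\Phi/c$ along $T=u_1$ is then divisible by $p$. But $P^J\Phi$ and $c$ are polynomials of degrees $<4J+e$ and $<e$ in $u_1$, so this valuation differs from $\nu$ by at most $3J+e$. For large $p$ this is impossible, and the claim is proved.

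\medskip
Suppose now that $\chi(f(t,u))$ omits one of the values $\pm1$ on $\Sigma\times\Sigma$. Then $\chi(P(t,\mathbf b))$ has a constant value $\sigma=\pm1$ for $t\in\Sigma_0$ and $\mathbf b\in\Omega$. For $t\in\Sigma_0$, put
$$\Phi_t=P^J\Bigl(\sum_{s=0}^{J-1}\frac{(t-T)^s}{s!}W_s-\sigma P^{\nu-1}\Bigr).$$
At $T=t$ this is $P^J(1-\sigma P^{\nu-1})$, a nonzero polynomial in $\mathbf u$. At $\mathbf u=\mathbf b\in\Omega$, Taylor's formula gives
$$gP^{-J}\Phi_t\equiv P(t,\mathbf b)^\nu-\sigma P(t,\mathbf b)^p=0\pmod{(T-t)^J}.$$
So the values of $\Phi_t$ on $\Omega$ are divisible by $(T-t)^J$.

Let $\Lambda$ be generated by the products of the monomials of $Q_k(e)$ with $P^{J+\nu-1}$ and with the $P^JW_j$, $j\leq J$. By the claim, $\Omega$ detects $\Lambda$. Apply Lemma $3.3$ to the products of $\Phi_t$ with these $e^k$ monomials, choosing the $P_i$ among the generators. With Lemma $3.2$ we obtain
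$$e^kJ\beta\leq e^k(2kJ+kp)+2kJ\bigl(e^k+4kJe^{k-1}\bigr),$$
that is,
\begin{equation}\label{final}
\beta\leq4k+\frac{kp}{J}+\frac{8k^2J}{e}.
\end{equation}
The right side is $O_k(p^{1/3})$, which contradicts the choice of $\beta$ for large $p$. \hfill$\square$

\head{Remarks $3.7$.}

\medskip
1) The only ineffective ingredient is the lower bound in (\ref{siegel}). Without it, the proof shows that no isogeny class of at least $p^{1/3+\eps}$ curves is exceptional, once $p$ exceeds a computable bound.

\medskip
2) One would like to know that, for large $p$, some curve of genus $3$ over $\F_p$ has at least $p+1+3\lfloor2\sqrt p\rfloor-3$ points. The class of trace $1-\lfloor2\sqrt p\rfloor$ has $p^{1/4+o(1)}$ elements, so this would follow from Proposition $3.1$ with any exponent smaller than $1/4$. We have not obtained such an exponent. The zero estimate needs $e\leq\beta$, and then (\ref{final}) gives nothing below $p^{1/3}$.

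\section{The case of an arbitrary finite field}

We now prove the second part of the theorem. An exceptional curve forces a quadratic condition at every curve isogenous to it. We show that about $\log q$ of these conditions are independent.

\subsection{The obstruction on modular curves}

Fix one of the pencils of \S 2.1, with base $Y$. In this section the letter $\ell$, with or without an index, denotes a prime such that
$$\ell\equiv1\bmod3,\qquad\ell\neq p,\qquad\ell>300.$$
Let $M$ be a product of distinct such primes. Let $Y_M$ be the curve over $\F_q$ classifying a point $t$ of $Y$ together with a cyclic subgroup of order $M$ of $E_t$. It is geometrically irreducible, and it is a finite \'etale cover of $Y$ of degree $\psi(M)=\prod_{\ell\mid M}(\ell+1)$, tamely ramified at the four cusps ([Ka-Ma]).

An isogeny of degree $d\equiv1\bmod3$ preserves the Weil pairing on the $3$-torsion. For $d\mid M$, the quotient by the subgroup of order $d$ therefore defines a finite \'etale map $t_d:Y_M\to Y$ of degree $\psi(M)$. In the same way we have two finite \'etale maps $\pi_1,\pi_\ell:Y_{M\ell}\to Y_M$ for $\ell\nmid M$.

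For a nonzero rational function $\phi$ on $Y_M$, let $Z(\phi)\subset Y_M(\overline{\F}_q)$ be the finite set of points where its order is odd. Call $\phi$ {\it trivial} if $Z(\phi)$ is empty or is the set of all supersingular points. A function which becomes a square over $\overline{\F}_q$ is trivial.

\head{Lemma $4.1$.} {\it The function $\phi=f(t_\ell,t_1)$ on $Y_\ell$ is nonzero and not trivial.}

\medskip
We have $t_\ell\neq t_1$, since the generic elliptic curve has no endomorphism of degree $\ell$. We have $t_\ell\neq h(t_1)$, since the degrees differ. So $\phi\neq0$.

The bidegree $(2,4)$ of $f$ is even. Modulo $2$, the divisor of $\phi$ is therefore the sum of the divisors $\{t_\ell=t_1\}$ and $\{t_\ell=h(t_1)\}$, pulled back from $\PP^1\times\PP^1$. On the complete curve these have degrees $2(\ell+1)$ and $4(\ell+1)$. On $Y_\ell$ they are disjoint, because $h$ fixes only the cusps.

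As $\ell>300$, at least seven consecutive terms $\tau$ of the progression $\ell+1+9\Z$ satisfy $\tau^2<4\ell$. Choose one with $p\nmid\tau^2-4\ell$. If $p$ is $5$ or $7$, these terms cover all residues modulo $p$, and we take $\tau\equiv w+\ell/w$ with $w\in\F_p^*$ and $w^2\neq\ell$. Then $\tau^2-4\ell$ is a nonzero square modulo $p$.

Let $\alpha$ be a root of $X^2-\tau X+\ell$. The number $(\alpha-1)/3$ has integral trace and norm. By reduction of a curve with complex multiplication, we get an elliptic curve over $\overline{\F}_p$ on which $\alpha$ acts and fixes the $3$-torsion. It is ordinary if $p\leq7$. With any level structure and the subgroup $\ker\alpha$, it defines a point $x\in Y_\ell$ at which $t_\ell=t_1$.

Let $c$ be the scalar by which $\alpha$ acts on invariant differentials. The compatibility of the Kodaira--Spencer isomorphism with isogenies gives $\ell\,dt_\ell=c^2\,dt_1$ at $x$. Now $c^2-\tau c+\ell=0$, so $c^2=\ell$ would imply $\tau^2\equiv4\ell\bmod p$. Hence the two differentials are distinct, the zero at $x$ is simple, and $x\in Z(\phi)$.

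This proves the lemma for $p\leq7$. For $p\geq11$, the set $Z(\phi)$ is nonempty and has at most $6(\ell+1)$ points, whereas $Y_\ell$ has $(p-1)(\ell+1)$ supersingular points by the mass formula. \hfill$\square$

\medskip
The next statement is modelled on Ihara's lemma (see [Ribet]).

\head{Lemma $4.2$.} {\it Let $\phi,\phi'$ be nonzero rational functions on $Y_M$, and let $\ell\nmid M$. If $\pi_1^*\phi\cdot\pi_\ell^*\phi'$ is trivial, then $\phi$ and $\phi'$ are trivial.}

\medskip
Two points of $Y_{M\ell}$ with the same image under $\pi_\ell$ are both ordinary or both supersingular. By hypothesis, the orders of $\phi$ at their images under $\pi_1$ then have the same parity. Multiplication by $\ell$ preserves our level structures, so dual isogenies respect them. It follows that $Z(\phi)$ is stable under cyclic isogenies of degree $\ell^2$, and hence under those of degree $\ell^{2j}$.

An ordinary point has infinitely many images under such isogenies, so it cannot lie in $Z(\phi)$. Any two supersingular points of $Y_M$ are joined by such an isogeny. This is the usual consequence of strong approximation for the norm one group of the quaternion algebra ramified at $p$ and $\infty$; it applies because the level structures at $3$ have the same Weil pairing. So $\phi$ is trivial. Then $\pi_\ell^*\phi'$ is trivial, and so is $\phi'$. \hfill$\square$

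\head{Proposition $4.3$.} {\it Let $M=\ell_0\ell_1\cdots\ell_k$ be squarefree, with $2^k\geq\log_2q$. The number of exceptional curves over $\F_q$ having a rational cyclic subgroup of order $M$ is $O(2^k\psi(M)\sqrt q)$, with an absolute constant.}

\medskip
It is enough to count, for each of the $24$ pencils, the points $x\in Y_M(\F_q)$ whose elliptic curve is exceptional. For the $2^k$ divisors $d$ of $M/\ell_0$, put
$$\phi_d=f(t_{\ell_0d},t_d).$$
No product of a nonempty set of these functions is trivial. For $k=0$ this is Lemma $4.1$. In general such a product has the form $\pi_1^*\phi\cdot\pi_{\ell_k}^*\phi'$, where $\phi$ and $\phi'$ are similar products on $Y_{M/\ell_k}$, not both empty. The assertion follows by induction from Lemma $4.2$.

The genus of $Y_M$, its number of cusps, and the number of zeros and poles of each $\phi_d$ are $O(\psi(M))$. Discard the $O(2^k\psi(M))$ points where some $t_d$, $d\mid M$, is infinite or some $\phi_d$ is zero. If the curve at a remaining point $x$ is exceptional, Proposition $2.1$ gives $\chi(\phi_d(x))=-1$ for every $d$. The number of such points is at most
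$$2^{-2^k}\sum_x\prod_d\bigl(1-\chi(\phi_d(x))\bigr).$$
Expand the product. The constant term contributes at most $|Y_M(\F_q)|/q=O(\psi(M))$. Each of the other $2^{2^k}-1$ sums is $O(2^k\psi(M)\sqrt q)$ by Weil's bound, since the function involved is not a square over $\overline{\F}_q$. \hfill$\square$

\subsection{Counting the exceptional curves}

We may assume that $\eps<1$ and that $q$ is large. Put
$$k=\lceil\log_2\log_2q\rceil,\qquad L=(\log q)^{3/\eps},$$
so that $(2L)^{k+1}=q^{o(1)}$. Let $\mathcal P$ be the set of primes $\ell\leq L$ allowed in \S 4.1. Then $|\mathcal P|\gg L/\log L$.

For an ordinary trace $a$, let $\chi_a$ be the primitive quadratic character of $\Q(\sqrt{a^2-4q})$. Its conductor is at most $4q$. If $\chi_a(\ell)\neq-1$, then $X^2-aX+q$ has a root modulo $\ell$, so every curve of trace $a$ has a rational subgroup of order $\ell$.

Consider first the traces for which $\chi_a(\ell)\neq-1$ for at least $k+1$ primes of $\mathcal P$. There are $q^{o(1)}$ choices for $k+1$ such primes. By Proposition $4.3$, these traces account for at most $q^{1/2+o(1)}$ exceptional curves.

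We bound the other traces by Linnik's use of the large sieve. Fix $\mathcal P'\subset\mathcal P$ with $|\mathcal P'|=|\mathcal P|-k$; there are $q^{o(1)}$ choices. Let $\mathcal N$ be the set of products of $r=\lfloor2\log q/\log L\rfloor$ distinct primes of $\mathcal P'$. Its elements are at most $q^2$, and
$$|\mathcal N|\geq\bigl(|\mathcal P'|/r\bigr)^r\geq q^{2-2\eps/3-o(1)}.$$
The large sieve ([Iw-Ko], Theorem 7.13) gives
$$\sum_\xi\Bigl|\sum_{m\in\mathcal N}\xi(m)\Bigr|^2\leq17q^2\,|\mathcal N|,$$
where $\xi$ runs over the primitive Dirichlet characters of conductor at most $4q$. A character equal to $-1$ on $\mathcal P'$ contributes $|\mathcal N|^2$. So there are at most $q^{2\eps/3+o(1)}$ such characters.

Each of them is $\chi_a$ for at most $6(n+1)$ values of $a$, since an imaginary quadratic field has at most that many integers of norm $p^n$. The remaining traces thus number at most $q^{2\eps/3+o(1)}$. By (\ref{siegel}) they account for $O(q^{1/2+\eps})$ curves. This proves the bound on isomorphism classes.

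Finally, only $O(q^{1/6})$ traces satisfy $4q-a^2<q^{2/3}$. By (\ref{siegel}), every other ordinary isogeny class contains at least $q^{1/3-o(1)}$ curves. The bound just proved, applied with $\eps/2$, shows that $O(q^{1/6+\eps})$ of these classes are exceptional. This completes the proof of the theorem. \hfill$\square$

\bigskip
\noindent{\sc References.}

{\parindent=0pt \parskip=\medskipamount

[Auer-Top] R. Auer, J. Top, Some genus 3 curves with many points. {\it ANTS V}, Lecture Notes in Comput. Sci. 2369 (2002), 163--171.

[Cochrane] A. Cochrane, Breaking the square-root barrier for Paley cliques and bilinear character sums. arXiv:2612.36673.

[Fisher] T. Fisher, The Hessian of a genus one curve. {\it Proc. London Math. Soc.} 104 (2012), 613--648.

[Gu-Ko] V. Guruswami, S. Kopparty, Explicit subspace designs. {\it Combinatorica} 36 (2016), 161--185.

[Ha-Pe] B. Hanson, G. Petridis, Refined estimates concerning sumsets contained in the roots of unity. {\it Proc. London Math. Soc.} 122 (2021), 353--358.

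[HLP] E. Howe, F. Lepr\'evost, B. Poonen, Large torsion subgroups of split Jacobians of curves of genus two or three. {\it Forum Math.} 12 (2000), 315--364.

[Iw-Ko] H. Iwaniec, E. Kowalski, {\it Analytic Number Theory}. AMS Colloquium Publications 53, 2004.

[Ka-Ma] N. Katz, B. Mazur, {\it Arithmetic Moduli of Elliptic Curves}. Annals of Math. Studies 108, 1985.

[Lauter] K. Lauter, The maximum or minimum number of rational points on genus three curves over finite fields, with an appendix by J.-P. Serre. {\it Compositio Math.} 134 (2002), 87--111.

[LRZ] G. Lachaud, C. Ritzenthaler, A. Zykin, Jacobians among abelian threefolds: a formula of Klein and a question of Serre. arXiv:0802.4017.

[Mestre] J.-F. Mestre, Courbes de genre $3$ avec $S_3$ comme groupe d'automorphismes. arXiv:1002.4751.

[Na-Rit] E. Nart, C. Ritzenthaler, Genus 3 curves with many involutions and application to maximal curves in characteristic 2. arXiv:0905.0546.

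[Ribet] K. Ribet, Congruence relations between modular forms. {\it Proc. ICM Warsaw 1983}, 503--514.

[Ritzenthaler] C. Ritzenthaler, Optimal curves of genus 1, 2 and 3. arXiv:1101.5871.

[Ru-Si] K. Rubin, A. Silverberg, Families of elliptic curves with constant mod $p$ representations. {\it Elliptic Curves, Modular Forms, and Fermat's Last Theorem}, International Press, 1995, 148--161.

[Schoof] R. Schoof, Nonsingular plane cubic curves over finite fields. {\it J. Combin. Theory Ser. A} 46 (1987), 183--211.

}

\end{document}
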